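\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\HH{\mathcal H}
\newcommand\pp{\mathfrak p}
\newcommand\del{\partial}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\gr{gr}

\begin{document}
\title[Holonomicity with optimal bounds]{Holonomicity of $A$-hypergeometric systems\\ with optimal bounds on rank and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp quantitative form of the holonomicity theorem for
$A$-hypergeometric systems. For every integer matrix $A$ of rank $d\ge3$
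and every parameter $\beta$,
\[
\rank M_A(\beta)<\binom{d-1}{\lfloor (d-1)/2\rfloor}\vol(A),
\]
and the constant is optimal for every $d\ge3$. The best previous general
constant was $4^{d+1}$. We also bound all other multiplicities in the
characteristic cycle, with optimal constants. In particular, the supremum
of $(\rank M_A(\beta)/\vol(A))^{1/d}$ is $2$, which solves a problem of
Berkesch and Fern\'andez-Fern\'andez.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a $d\times n$ integer matrix of rank $d$, with columns
$a_1,\dots,a_n$, and let $D=\CC\langle x,\del\rangle$ be the $n$th Weyl
algebra. The $A$-hypergeometric system with parameter $\beta\in\CC^d$ is
\[
M_A(\beta)=D/D(I_A,E_1-\beta_1,\dots,E_d-\beta_d),
\]
where $I_A=\langle\del^u-\del^v:Au=Av\rangle$ and
$E_i=\sum_ja_{ij}x_j\del_j$. After rational row operations we may assume
$\ZZ A=\ZZ^d$. Put
\[
Q=\NN A,\qquad C=\RR_{\ge0}A,\qquad \Delta=\conv(0,a_1,\dots,a_n),
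\]
and let $\vol(A)$ be $d!$ times the Euclidean volume of $\Delta$. We call
$A$ \emph{pointed} if its columns lie in an open linear half-space, and
\emph{homogeneous} if they lie on an affine hyperplane missing $0$.
Neither condition is assumed unless stated.

\subsection*{Previous results}
The module $M_A(\beta)$ is holonomic \cite{GG,Ado}, and these modules form
a holonomic family \cite{MMW}. Berkesch, Griffeth and Miller \cite{BGM}
proved both facts by an elementary bound on the dimension of the
characteristic variety. We strengthen this to optimal bounds on the
characteristic cycle.

Let $\Phi$ be the set of faces of $\Delta$ not containing $0$, including
the empty face. We identify $\tau\in\Phi$ with the set of indices of the
columns on it. For any index set $T$, write $\ZZ T$ and $\RR T$ for the
spans of the corresponding columns, and put $a_T=\sum_{j\in T}a_j$. Let
$r(\tau)=\dim\RR\tau$. The letter $\eta$ always denotes a facet of
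$\Delta$ belonging to $\Phi$.

Let $O_\tau\subseteq\CC^n$ be the set of points with $\xi_j=t^{a_j}$ for
$j\in\tau$ and $\xi_j=0$ otherwise, where $t\in(\CC^*)^d$. Write
$Ax\xi=\sum_jx_j\xi_ja_j$, and let $X_\tau\subseteq T^*\CC^n$ be the
closure of $\{(x,\xi):\xi\in O_\tau,\ Ax\xi=0\}$. This set is a vector
bundle of rank $n-r(\tau)$ over a torus of dimension $r(\tau)$, so
$X_\tau$ is irreducible of dimension $n$. Let $\mu_\tau(A,\beta)$ be its
multiplicity in the characteristic cycle of $M_A(\beta)$. Since
$X_\varnothing$ is the zero section,
$\mu_\varnothing(A,\beta)=\rank M_A(\beta)$.

Denoting images in $\RR^d/\RR\tau$ by bars, put
\begin{equation}\label{e:voltau}
\vol_\tau(A)=[\ZZ^d\cap\RR\tau:\ZZ\tau]\sum_{\eta\supseteq\tau}
\Vol\bigl(\conv(0,K_\eta)\setminus K_\eta\bigr),
\qquad K_\eta=\conv(\bar a_j:j\in\eta\setminus\tau).
\end{equation}
Here $\Vol$ gives volume $1$ to a unimodular simplex in the image of
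$\ZZ^d$. In particular $\vol_\varnothing(A)=\vol(A)$. Schulze and Walther
\cite[Theorems 4.21 and 4.28]{SW} proved that for pointed $A$,
\begin{equation}\label{e:SW}
\mu_\tau(A,\beta)\ge\vol_\tau(A)\quad\text{for all $\beta$, with equality
for generic $\beta$.}
\end{equation}
At special parameters the multiplicities can be computed by spectral
sequences \cite{Ber,BF1}, and Tan \cite{Tan} recently proved that they are
upper semicontinuous in $\beta$. The following was known about the size of
the ratio $\rank M_A(\beta)/\vol(A)$.
\begin{itemize}
\item It is at most $4^d$ for homogeneous $A$, by Saito, Sturmfels and
Takayama \cite[Corollary 4.1.2]{SST}. Without homogeneity it is at most
$4^{d+1}$, by Berkesch, Forsg\aa rd and Matusevich
\cite[Corollary 6.2]{BFM}.
\item It can grow exponentially in $d$, by Fern\'andez-Fern\'andez
\cite{Fer}. Berkesch and Fern\'andez-Fern\'andez \cite{BF2} found ratios
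tending to $d-1$. Direct sums of these give the best previous growth rate,
$4^{1/5}\approx1.32$. They pose the problem of finding the supremum of the
$d$th root of the ratio.
\item Sharp bounds were known for $d\le3$. The rank is at most $\vol(A)+1$
for $d=2$ \cite{CDD}, and less than $2\vol(A)$ for pointed $A$ with $d=3$
\cite{BF3}.
\end{itemize}

\subsection*{New results}
Put $W_e=\binom e{\lfloor e/2\rfloor}$, so that
$W_0,W_1,W_2,\ldots=1,1,2,3,6,10,20,\ldots$

\begin{thm}\label{t:main}
Let $A$ be any $d\times n$ integer matrix of rank $d$, and let
$\beta\in\CC^d$.
\begin{enumerate}
\item[(a)] The module $M_A(\beta)$ is holonomic, with characteristic cycle
$\sum_{\tau\in\Phi}\mu_\tau(A,\beta)[X_\tau]$, and
\[
\mu_\tau(A,\beta)\le W_{d-r(\tau)}\vol_\tau(A)\qquad(\tau\in\Phi).
\]
\item[(b)] If $d\ge3$, then $\rank M_A(\beta)<W_{d-1}\vol(A)$.
\item[(c)] The constant in \textup{(a)} is optimal for every $d$ and every
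value of $r(\tau)$ in $\{1,\dots,d\}$. The constant in \textup{(b)} is
optimal for every $d\ge3$. Both remain optimal if $A$ is required to be
pointed and $\beta=0$.
\end{enumerate}
\end{thm}

The inequalities and their optimality are new, apart from the
low-dimensional cases mentioned above. For example, the supremum of the
ratio for $d=10$ was known to lie between $16$ and $4^{11}$, and it equals
$126$. Since $2^{d-1}/d\le W_{d-1}<2^d$, the answer to the problem of
\cite{BF2} is
\[
\sup_{d,A,\beta}\ \bigl(\rank M_A(\beta)/\vol(A)\bigr)^{1/d}=2 .
\]
For pointed $A$ and $d\ge3$, the theorem and \eqref{e:SW} show that the
characteristic cycle of every fiber of the hypergeometric family is at
most $W_{d-1}$ times that of the generic fiber, and that no smaller factor
works for all $A$.

For homogeneous matrices we determine the optimal constant as the volume
tends to infinity.

\begin{thm}\label{t:hom}
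For each $d\ge3$ there is a constant $c_d$ such that, for all homogeneous
$A$ of rank $d$ and all $\beta$,
\[
\rank M_A(\beta)\le W_{d-2}\vol(A)+c_d\vol(A)^{1-2/d}.
\]
There is a sequence of such matrices with $\vol(A)\to\infty$ and
$\rank M_A(0)/\vol(A)\to W_{d-2}$.
\end{thm}

\subsection*{Method}
We replace $Q$ by a subset $Y$ of the cone $\operatorname{Re}\beta+C$ that
gives the same $D$-module. We then degenerate $\CC[Y]$ to a direct sum of
squarefree monomial ideals in polynomial rings. Sperner's theorem bounds
their numbers of generators.

The replacement uses Euler--Koszul homology \cite{MMW} and is a variant of
Berkesch's construction with ranking lattices \cite{Ber}. The Newton
filtration is used as in \cite{Ado}. Degeneration along a triangulation
and half-open decompositions of cones are standard tools; see
\cite{Bor,KV}. Our extremal matrices generalize those of \cite{BF2}: we
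choose the edge lengths of a prism so that their common divisors encode a
largest antichain.

\section{Replacing the semigroup}

Grade $\CC[\del]$ by $\deg\del_j=a_j$, so that $\CC[\del]/I_A=\CC[Q]$. For
a $\ZZ^d$-graded $\CC[\del]$-module $P$, the formulas
\[
\mathcal E_i(f\otimes y)=f\cdot(E_i-\beta_i+u_i)\otimes y
\qquad(f\in D,\ y\in P_u)
\]
define $d$ commuting $D$-linear endomorphisms of $D\otimes_{\CC[\del]}P$.
Let $\HH_\bullet(P)$ be their Koszul homology. Then
$\HH_0(\CC[Q])=M_A(\beta)$. Short exact sequences give long exact
sequences, since $D$ is free over $\CC[\del]$.

Put $\gamma=\operatorname{Re}\beta\in\RR^d$. For $v\in C$, let $F(v)$ be
the smallest face of $C$ containing $v$. Define
\[
Y=\bigl\{u\in\ZZ^d:\ u-\gamma\in C,\ \ u\in Q+\ZZ(Q\cap F(u-\gamma))\bigr\}.
\]
Clearly $Y+Q\subseteq Y$. So the span $\CC[Y]$ of the Laurent monomials
$t^u$, $u\in Y$, is a $\CC[Q]$-module. It is finitely generated, because
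$\CC[Q]$ is noetherian and $\ZZ^d\cap(\gamma+C)$ is a finite union of
translates of $Q$.

\begin{lemma}\label{l:sat}
Let $u\in\ZZ^d$, and suppose $u-\gamma=\sum_{j\in T}c_ja_j$ with all
$c_j>0$. Then $u\in Y$ if and only if $u\in Q+\ZZ T$. In particular, for
$i\in T$ we have $u\in Y$ if and only if $u+a_i\in Y$.
\end{lemma}

\begin{proof}
The point $a_T$ lies in the relative interior of $F=F(u-\gamma)$. If
$a\in Q\cap F$, then $ka_T-a\in F$ for a large integer $k$. So
$l(ka_T-a)\in Q$ for some integer $l\ge1$. Adding $(l-1)a$ shows that
$-a\in Q+\ZZ T$. Hence $Q+\ZZ(Q\cap F)=Q+\ZZ T$.
\end{proof}

\begin{lemma}\label{l:replace}
$M_A(\beta)\cong\HH_0(\CC[Y])$.
\end{lemma}

\begin{proof}
It suffices to show that $\HH_\bullet$ vanishes on $\CC[Q]/\CC[Q\cap Y]$
and on $\CC[Y]/\CC[Q\cap Y]$. Each has a finite graded prime filtration.
Its factors have the form $P=\CC[u+(Q\cap F)]$, where $F$ is a face of
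$C$. The set $u+(Q\cap F)$ lies in $Q\setminus Y$ in the first case and in
$Y\setminus Q$ in the second.

Suppose $\gamma\in u+\RR F$. Choose $u'\in u+(Q\cap F)$ with $u'-\gamma$
in the relative interior of $F$. In the first case
$u'\in Q\cap(\gamma+C)\subseteq Y$, a contradiction. In the second case
$u'\in Y$, so $u'\in Q+\ZZ(Q\cap F)$. Then $u'+(Q\cap F)$ meets $Q$, again
a contradiction.

Thus some real linear form $\ell=(\ell_1,\dots,\ell_d)$ vanishes on $F$
and has $\ell(u)\ne\ell(\gamma)$. It follows that $\ell(u)\ne\ell(\beta)$.
Since $\ell(a_j)\del_jP=0$ for every $j$, the endomorphism
$\sum_i\ell_i\mathcal E_i$ of $D\otimes P$ is the nonzero scalar
$\ell(u)-\ell(\beta)$. So the Koszul complex is exact.
\end{proof}

\section{Holonomicity and reduction to linear algebra}

For each facet $\eta\in\Phi$, let $\ell_\eta$ be the linear form equal to
$1$ on $\eta$, and let $C_\eta$ be the cone over $\eta$. These cones cover
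$C$. Put $\phi=\max_\eta\ell_\eta$. For $v\in C$ we have $\phi(v)\ge0$,
and $\phi(v)=\ell_\eta(v)$ exactly when $v\in C_\eta$.

Filter $\CC[Y]$ by giving $t^u$ the real degree $\phi(u-\gamma)$. Each
$\del_j$ raises degrees by at most $1$. The associated graded
$\CC[\xi]$-module $N$ has a basis $e_u$, $u\in Y$. For $\alpha\in\NN^n$,
we have $\xi^\alpha e_u=e_{u+A\alpha}$ if
\begin{equation}\label{e:act1}
\phi(u+A\alpha-\gamma)=\phi(u-\gamma)+|\alpha|,
\end{equation}
and $\xi^\alpha e_u=0$ otherwise. Since $\ell_\eta(a_j)\le1$, with
equality exactly for $j\in\eta$, condition \eqref{e:act1} is equivalent to
\begin{equation}\label{e:act2}
u-\gamma\in C_\eta\ \text{ and }\ \operatorname{supp}\alpha\subseteq\eta
\quad\text{for some }\eta.
\end{equation}

\begin{lemma}\label{l:hol}
The $\CC[x,\xi]$-module $\mathcal N=N[x]/(Ax\xi)N[x]$ is finitely
generated and supported on $\bigcup_\tau X_\tau$. The module $M_A(\beta)$
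is holonomic, its characteristic variety lies in this union, and
$\mu_\tau(A,\beta)$ is at most the length of $\mathcal N$ at the generic
point of $X_\tau$.
\end{lemma}

\begin{proof}
For $u\in Y$, write $u-\gamma=\sum_{j\in\eta}c_ja_j$ with $c_j\ge0$. If
some $c_j>1$, then $u-a_j\in Y$ by Lemma~\ref{l:sat}, and
$e_u=\xi_je_{u-a_j}$. So $N$ is generated by the $e_u$ with $u$ in a
bounded set.

By \eqref{e:act2}, $N$ is killed by every monomial whose support lies in
no $\eta$. By \eqref{e:act1}, it is killed by the toric ideal of each
$\eta$, because $|\alpha|=\ell_\eta(A\alpha)$ when
$\operatorname{supp}\alpha\subseteq\eta$. The orbit decomposition of an
affine toric variety now shows that $N$ is supported on
$\bigcup_\tau O_\tau$. This proves the first assertion.

Extend the filtration $\CC[x]$-linearly to
$D\otimes_{\CC[\del]}\CC[Y]=\CC[x]\otimes_\CC\CC[Y]$. Its associated
graded module is $N[x]$. The class of $\mathcal E_i(1\otimes t^u)$ in
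degree $\phi(u-\gamma)+1$ is $(Ax\xi)_ie_u$. Hence, if $G$ is the
filtration induced on $M_A(\beta)$ by Lemma~\ref{l:replace}, then
$\gr^GM_A(\beta)$ is a quotient of $\mathcal N$.

The jumps of $G$ are nonnegative and lie in finitely many cosets of $\ZZ$,
as the $\ell_\eta$ are rational. The $\CC[x,\xi]$-submodules
$\bigoplus_{k\in\ZZ}G_{k-1+s}/G_{k-1}$, for $0\le s\le1$, therefore form a
finite filtration of $\bigoplus_kG_k/G_{k-1}$. The direct sum of its
factors is $\gr^GM_A(\beta)$. So $(G_k)_{k\in\ZZ}$ is a good filtration,
and $\gr^GM_A(\beta)$ computes the characteristic variety and its
multiplicities.
\end{proof}

Now fix $\tau\in\Phi$, and put
\[
J=\{1,\dots,n\}\setminus\tau,\qquad\Lambda=\ZZ^d/\ZZ\tau,\qquad
V=\RR^d/\RR\tau .
\]
Bars on vectors and cones denote images in $V$. Define $p\colon\Lambda\to V$
by $p(u)=\bar u-\bar\gamma$, and let $Y'$ be the image of $Y$ in
$\Lambda$. Then $p(Y')\subseteq\bar C$, and $Y'$ is stable under adding
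columns. The class of $u\in\ZZ^d$ lies in $Y'$ if and only if
$u+ka_\tau\in Y$ for all large $k$. So Lemma~\ref{l:sat} gives, for
$u\in\Lambda$ and $i\in J$:
\begin{equation}\label{e:sat}
\text{if }p(u)=\sum_{j\in J}c_j\bar a_j\text{ with all }c_j\ge0
\text{ and }c_i>0,\text{ then }\ u\in Y'\iff u+a_i\in Y'.
\end{equation}

Let $N'=N/\sum_{j\in\tau}(\xi_j-1)N$. This is a finitely generated module
over $\CC[\xi_j:j\in J]$. Put $\pp=(\xi_j:j\in J)$. For $\ell\in V^*$ and
$x\in\CC^J$, put $\theta_\ell(x)=\sum_{j\in J}\ell(\bar a_j)x_j\xi_j$.

\begin{lemma}\label{l:local}
\textup{(i)} The module $N'$ has a basis $e'_u$, $u\in Y'$, with
$\xi_je'_u\in\{0,e'_{u+a_j}\}$. If $j\in\eta$ and $p(u)\in\bar C_\eta$ for
some $\eta\supseteq\tau$, then $\xi_je'_u=e'_{u+a_j}$.

\textup{(ii)} There is an integer $k$ such that, for every $x\in\CC^J$,
\[
\mu_\tau(A,\beta)\le\dim_\CC N'\Big/\Bigl(\pp^kN'+
\sum_{\ell\in V^*}\theta_\ell(x)N'\Bigr).
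\]
\end{lemma}

\begin{proof}
(i) Let $N_\tau$ be obtained from $N$ by inverting the $\xi_j$ with
$j\in\tau$. Its component of degree $u\in\ZZ^d$ is
$\varinjlim_kN_{u+ka_\tau}$, which vanishes unless $u\in Y+\ZZ\tau$.
Suppose $u\in Y+\ZZ\tau$ and $k$ is large. Then $u+ka_\tau\in Y$, and the
maximum defining $\phi(u+ka_\tau-\gamma)$ is attained at a facet
containing $\tau$. By \eqref{e:act2}, the transition map sends
$e_{u+ka_\tau}$ to $e_{u+(k+1)a_\tau}$.

Thus $N_\tau$ has a basis indexed by $Y+\ZZ\tau$. Each $\xi_j$ translates
a basis vector by $a_j$ or kills it, and it always translates if
$j\in\tau$. Setting these last variables equal to $1$ gives the stated
basis of $N'$. If $\eta\supseteq\tau$ and $p(u)\in\bar C_\eta$, then any
lift of $u$ satisfies $u+ka_\tau-\gamma\in C_\eta$ for large $k$. The last
claim of (i) follows from \eqref{e:act2}.

(ii) Let $\tau_0\subseteq\tau$ index a basis of $\RR\tau$. The span of the
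entries of $Ax\xi$ is generated by the $\theta_\ell$ and by forms
$x_i\xi_i+\sum_{j\notin\tau_0}c_{ij}x_j\xi_j$, one for each $i\in\tau_0$.
After the $\xi_j$ with $j\in\tau$ are inverted, these forms eliminate the
$x_i$ with $i\in\tau_0$. So $\mathcal N$ becomes the module
\[
P=N_\tau[x_j:j\notin\tau_0]/(\theta_\ell:\ell\in V^*)
\]
over $R_0[\xi_j:j\in J]$, where $R_0=\CC[\ZZ\tau][x_j:j\notin\tau_0]$. The
generic point of $X_\tau$ is the prime generated by $\pp$.

By Lemma~\ref{l:hol}, $P_\pp$ has finite length. For large $k$, this
length is the generic rank of the finitely generated $R_0$-module
$P/\pp^kP$. The generic rank is at most the dimension of any fiber. Take a
fiber with $\xi_j=1$ for $j\in\tau$ and with the given values $x_j$ for
$j\in J$.
\end{proof}

\section{Counting antichains}\label{s:count}

We keep $\tau$ fixed and use basic facts on regular subdivisions of vector
configurations \cite[Chapter 2]{DRS}. Generic positive heights
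$(h_j)_{j\in J}$ determine a regular triangulation of $\bar C$. Let
$\Sigma$ be its set of maximal cells. Each $\sigma\in\Sigma$ is a subset
of $J$ indexing a basis of $V$. Write $\bar C_\sigma$ for the cone on this
basis and $c^\sigma_j$, $j\in\sigma$, for the coordinate functions. The
linear form $\psi_\sigma=\sum_{j\in\sigma}h_jc_j^\sigma$ satisfies
$\psi_\sigma(\bar a_j)<h_j$ for $j\in J\setminus\sigma$. Put
$\psi=\max_\sigma\psi_\sigma$. For $v\in\bar C$, we have
$\psi(v)=\psi_\sigma(v)$ exactly when $v\in\bar C_\sigma$. If $V=0$, then
$\Sigma=\{\varnothing\}$.

\begin{lemma}\label{l:tri}
The heights can be chosen so that every $\sigma\in\Sigma$ lies in some
$\eta\supseteq\tau$, and
$\sum_{\sigma\in\Sigma}[\Lambda:\ZZ\sigma]=\vol_\tau(A)$.
\end{lemma}

\begin{proof}
Choose a linear form $\ell_\tau$ equal to $1$ on $\tau$ and less than $1$
on the other columns, with $\ell_\varnothing=0$. The positive heights
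$1-\ell_\tau(a_j)$ induce the subdivision whose maximal cells are the sets
$\eta\setminus\tau$ for $\eta\supseteq\tau$. Its supporting linear forms
are $\ell_\eta-\ell_\tau$.

Subtract a small $\varepsilon>0$ from every height. This refines each cell
by its regular subdivision for the constant height $-1$. That subdivision
consists of the cones over the faces $K_\eta\cap\{\ell=1\}$, where $\ell$
is a linear form with $\ell\ge1$ on $K_\eta$. The pyramids with apex $0$
over these faces tile the closure of $\conv(0,K_\eta)\setminus K_\eta$. A
further small generic perturbation of the heights triangulates these
faces. Finally,
\[
[\Lambda:\ZZ\sigma]=[\ZZ^d\cap\RR\tau:\ZZ\tau]\,
\Vol\conv(0,\bar a_j:j\in\sigma),
\]
and summing gives \eqref{e:voltau}.
\end{proof}

Fix such heights. Call $q\in V$ \emph{generic} if it is interior to
$\bar C$ and all the $c_j^\sigma(q)$ are nonzero. Fix a generic $q$. If
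$u\in\Lambda$ and $p(u)\in\bar C$, there is a unique
$\sigma(u)\in\Sigma$ such that $p(u)+\delta q$ is interior to
$\bar C_{\sigma(u)}$ for all small $\delta>0$.

Let $B_\sigma$ be the set of $b\in\Lambda$ such that, for all
$j\in\sigma$,
\[
c_j^\sigma(p(b))\in[0,1)\ \text{ if }c_j^\sigma(q)>0,\qquad
c_j^\sigma(p(b))\in(0,1]\ \text{ if }c_j^\sigma(q)<0 .
\]
This is a set of representatives for $\Lambda/\ZZ\sigma$. The elements $u$
with $\sigma(u)=\sigma$ are exactly those of the form
\begin{equation}\label{e:box}
u=b+\sum_{j\in\sigma}k_ja_j,\qquad b\in B_\sigma,\quad k_j\in\NN,
\end{equation}
and this expression is unique. So the sets $B_\sigma$ are disjoint, and
their union $B$ has $\vol_\tau(A)$ elements. For $b\in B_\sigma$, put
\[
Z(b)=\{j\in\sigma:c_j^\sigma(p(b))=0\}.
\]
Let $\nu(b)$ be the number of inclusion-minimal sets $T\subseteq Z(b)$
with $b+a_T\in Y'$. These sets form an antichain. By Sperner's theorem
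\cite{Spe}, an antichain of subsets of an $e$-element set has at most
$W_e$ members. Therefore
\begin{equation}\label{e:sperner}
\nu(b)\le W_{|Z(b)|}.
\end{equation}

\begin{prop}\label{p:count}
For every generic $q$, we have $\mu_\tau(A,\beta)\le\sum_{b\in B}\nu(b)$.
\end{prop}

\begin{proof}
Take $k$ as in Lemma~\ref{l:local}(ii). The submodule $\pp^kN'$ is spanned
by basis vectors, so $N''=N'/\pp^kN'$ has a basis $e'_u$ indexed by a
finite set $U\subseteq Y'$. Choose $\delta>0$ such that $p(u)+\delta q$ is
interior to $\bar C_{\sigma(u)}$ for all $u\in U$. For real $z>0$, put
\[
x_j=z^{h_j},\qquad f_u=z^{\psi(p(u)+\delta q)}e'_u\in N'',
\]
so that $f_u=0$ for $u\in Y'\setminus U$. For $u\in U$ and $j\in J$, the
vector $x_j\xi_jf_u$ is either $0$ or $z^\kappa f_{u+a_j}$, where
\[
\kappa=h_j+\psi(v)-\psi(v+\bar a_j),\qquad v=p(u)+\delta q.
\]
If $\sigma$ attains the maximum defining $\psi(v+\bar a_j)$, then
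\[
\kappa=\bigl(h_j-\psi_\sigma(\bar a_j)\bigr)+\bigl(\psi(v)-\psi_\sigma(v)\bigr)\ge0.
\]
Equality forces $j\in\sigma$ and $\sigma=\sigma(u)$. Conversely, let
$j\in\sigma(u)$. Then $v$ and $v+\bar a_j$ lie in $\bar C_{\sigma(u)}$, so
$\kappa=0$. Moreover $\xi_je'_u=e'_{u+a_j}$, by Lemmas~\ref{l:local}(i)
and~\ref{l:tri}.

As $z\to0$, the matrix of $\theta_\ell(x)$ in the basis $(f_u)_{u\in U}$
therefore tends to the matrix of
\[
f_u\longmapsto\sum_{j\in\sigma(u)}\ell(\bar a_j)f_{u+a_j}.
\]
Since $\sigma(u)$ indexes a basis of $V$, the sum of the images of these
limit maps is spanned by the $f_{u+a_j}$ with $u\in U$ and
$j\in\sigma(u)$.

Call an element of $Y'$ \emph{reducible} if it equals $u+a_j$ with
$u\in Y'$ and $j\in\sigma(u)$. If such an element lies in $U$, then so
does $u$, because $\xi_je'_u=e'_{u+a_j}$ and $\pp^kN'$ is a submodule. So
the codimension of the sum of the limit images is the number of
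irreducible elements of $U$. Matrix rank is lower semicontinuous.
Lemma~\ref{l:local}(ii), applied with $z$ small, thus shows that
$\mu_\tau(A,\beta)$ is at most the number of irreducible elements of $Y'$.

Write an irreducible $u\in Y'$ in the form \eqref{e:box}. If $k_j\ge1$,
then $\sigma(u-a_j)=\sigma$, so $u-a_j\notin Y'$. By \eqref{e:sat}, this
forces $c_j^\sigma(p(b))+k_j-1=0$, that is, $j\in Z(b)$ and $k_j=1$. Hence
$u=b+a_T$ with $T\subseteq Z(b)$. Since $Y'$ is stable under adding
columns, $T$ is minimal subject to $b+a_T\in Y'$.
\end{proof}

Since $|Z(b)|\le d-r(\tau)$, Theorem~\ref{t:main}(a) follows from
Lemma~\ref{l:hol}, Proposition~\ref{p:count} and \eqref{e:sperner}.

\section{The sharp bound for the rank}\label{s:rank}

Now take $\tau=\varnothing$. Then $Y'=Y$, $p(u)=u-\gamma$ and
$|B|=\vol(A)$. By Lemma~\ref{l:sat}, for $b\in B_\sigma$ the number
$\nu(b)$ counts the minimal $T\subseteq Z(b)$ such that
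\begin{equation}\label{e:T}
b\in Q+\ZZ\bigl(T\cup(\sigma\setminus Z(b))\bigr).
\end{equation}
The equality $|Z(b)|=d$ holds only for $b=\gamma$. This already gives
\[
\rank M_A(\beta)\le W_d+W_{d-1}(\vol(A)-1),
\]
which for $d=2$ is the bound $\vol(A)+1$. For $d\ge3$ we must compensate
for the one possibly large term $\nu(\gamma)$. Let $b_\sigma$ be the
unique element of $B_\sigma\cap\ZZ\sigma$.

\begin{lemma}\label{l:one}
\textup{(i)} For every generic $q$, some $\sigma\in\Sigma$ has
$\nu(b_\sigma)=1$.

\textup{(ii)} If $\gamma\in C$ and the generic point $q$ is close enough
to $\gamma$, then $\nu(b_\sigma)=1$ for all $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
If $j\in Z(b_\sigma)$, then $c_j^\sigma(q)>0$ and
$c_j^\sigma(b_\sigma)=c_j^\sigma(\gamma)$. Since $b_\sigma\in\ZZ\sigma$,
the set
\[
T_\sigma=\{j\in Z(b_\sigma):c_j^\sigma(b_\sigma)<0\}
\]
satisfies \eqref{e:T} for $b=b_\sigma$. In the situation of (ii),
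$c_j^\sigma(q)>0$ implies $c_j^\sigma(\gamma)\ge0$. So $T_\sigma$ is
empty, which proves (ii).

For (i), choose $\sigma$ minimizing $\psi_\sigma(q)$, and let
$j\in Z(b_\sigma)$. If the wall $\sigma\setminus\{j\}$ belonged to another
$\sigma'\in\Sigma$, then $\psi_\sigma-\psi_{\sigma'}$ would be a positive
multiple of $c_j^\sigma$. This would give
$\psi_{\sigma'}(q)<\psi_\sigma(q)$. So the wall lies in the boundary of
$C$, and $c_j^\sigma\ge0$ on $Q$. Applying $c_j^\sigma$ to \eqref{e:T}
shows that every $T$ satisfying \eqref{e:T} contains $T_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(b)}]
Put $w=W_{d-1}\ge2$. For $b\in B\setminus\{\gamma\}$, call
$w-\nu(b)\ge0$ the \emph{deficit} of $b$. If some generic $q$ gives
$\nu(b)\le w$ for all $b\in B$, we are done by
Proposition~\ref{p:count} and Lemma~\ref{l:one}(i). In particular, we may
assume $\gamma\in\ZZ^d$. Then $\gamma\in B_\sigma$ for the cell $\sigma$
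whose cone contains $q$, and $\nu(\gamma)$ counts the minimal
$T\subseteq\sigma$ with $\gamma\in Q+\ZZ T$.

Suppose $\gamma\notin C$. Choose a facet of $C$ whose defining inequality
fails at $\gamma$. Choose $\sigma\in\Sigma$ with all of its columns but
one, say $a_j$, in that facet, and take $q$ in the cone of $\sigma$. Every
$T\subseteq\sigma$ with $\gamma\in Q+\ZZ T$ contains $j$. Sperner's
theorem gives $\nu(\gamma)\le w$, and we are done.

So let $\gamma\in C$, take $q$ as in Lemma~\ref{l:one}(ii), and assume
$\nu(\gamma)>w$. It suffices to show that the total deficit is greater
than the \emph{excess} $\nu(\gamma)-w$. The excess is at most
$W_d-w\le w$. It is also less than $2(w-1)$: for $d=3$ it is at most $1$,
and for $d\ge4$ we have $w\ge3$. Therefore
\begin{equation}\label{e:two}
\text{we are done if two elements $b\in B$ have $\nu(b)\le1$.}
\end{equation}
By Lemma~\ref{l:one}(ii), only the case $\Sigma=\{\sigma\}$ remains.

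In this case $\Delta=\conv(0,a_j:j\in\sigma)$. We use the coordinates
$c_j^\sigma$. We have $B=\gamma+\Pi$, where
$\Pi=\ZZ^d\cap\sum_{j\in\sigma}[0,1)a_j$. Call $g\in\Pi$ \emph{wide} if it
has at least two nonzero coordinates. Then $\gamma+g$ has deficit at least
$w-W_{d-2}\ge1$. The element $b_\sigma$ has deficit $w-1$. So if there are
three or more wide elements, the total deficit is at least $(w-1)+2>w$,
and we are done. Assume that there are $k\le2$ wide elements.

Every column of $A$ lies in the simplex $\Delta$, so it either lies on a
coordinate axis or is a wide element of $\Pi$. Suppose some coordinate $i$
vanishes on all wide elements. Then $Q$ is the direct sum of a semigroup
on the $i$th axis and a semigroup in the complementary coordinate
hyperplane. The condition $\gamma\in Q+\ZZ T$ splits into a condition on
$T\cap\{i\}$ and a condition on $T\setminus\{i\}$. So the minimal sets $T$
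all contain $i$ or all omit $i$. This gives $\nu(\gamma)\le w$, contrary
to assumption. Hence the supports of the wide elements cover $\sigma$.

Negation in the group $\Pi\cong\ZZ^d/\ZZ\sigma$ preserves supports. If it
exchanges two wide elements, then both have full support. The
corresponding elements of $B$ have $Z(b)=\varnothing$, and \eqref{e:two}
applies.

Otherwise $2g\in\sum_{j\in\sigma}\NN a_j$ for each wide $g$. Then $Q$ is a
union of at most $2^k$ translates of the semigroup $Q_0$ generated by the
columns on the axes. For each translate $y+Q_0$, the condition
$\gamma\in y+Q_0+\ZZ T$ can be tested one coordinate at a time, so it has
at most one minimal solution $T$. Thus $2\le w<\nu(\gamma)\le2^k$, which
forces $k=2$. The total deficit is then at least $2$, while the excess is
at most $\min(4,W_d)-w\le1$.
\end{proof}

\section{Optimality}\label{s:opt}

Fix $m\ge1$, and put $k=\lceil m/2\rceil$ and $[m]=\{1,\dots,m\}$. Let $P$
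be a large number. Choose distinct primes $p_T\ge P$, one for each
$(k-1)$-element subset $T\subseteq[m]$, and put
\[
L=\prod_Tp_T,\qquad l_i=\prod_{T\ni i}p_T\quad(i\in[m]).
\]
Each $i$ is omitted by some $T$, so $l_i\le L/P$. Let
$\mathbf e_0,\dots,\mathbf e_m$ be the standard basis of $\ZZ^{m+1}$. For
$S\subseteq[m]$, let $A_S$ have the columns
\[
L\mathbf e_0,\qquad\mathbf e_i\quad(i\in S),\qquad
\mathbf e_i+l_i\mathbf e_0\quad(i\in S).
\]
Put $A=A_{[m]}$. All these matrices are pointed. We regard $A_S$ as a
matrix of rank $|S|+1$ in its own lattice
$\ZZ A_S=g_S\ZZ\mathbf e_0\oplus\ZZ^S$, where
\[
g_S=\gcd(L,\,l_i:i\in S)=\prod_{T\supseteq S}p_T.
\]
Thus $g_S=1$ if $|S|\ge k$, whereas $g_S\ge P$ if $|S|=k-1$.

The polytope of $A_S$ is a prism over a unimodular simplex, with vertical
edges of lengths $L$ and $l_i$, $i\in S$. Let $\rho$ be its vertex
$L\mathbf e_0$. The only facet containing $\rho$ and missing $0$ is the
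top facet. Its other vertices project to the basis
$(\mathbf e_i)_{i\in S}$. Hence
\begin{equation}\label{e:vols}
\vol(A_S)=\frac{L+\sum_{i\in S}l_i}{g_S},\qquad
\vol_\rho(A_S)=\frac L{g_S}.
\end{equation}

\begin{prop}\label{p:lower}
For $\tau=\varnothing$ and for $\tau=\rho$,
\[
\mu_\tau(A,0)\ge W_mL\Bigl(1-\frac{4^k(m+1)}P\Bigr),\qquad
L\le\vol_\tau(A)\le L\Bigl(1+\frac mP\Bigr).
\]
\end{prop}

\begin{proof}
The volume estimates follow from \eqref{e:vols}. Let $R=\CC[\NN A]$. For a
finitely generated graded $R$-module $H$, let $\mu(H)$ be the multiplicity
of $X_\tau$ in the characteristic cycle of $\HH_0(H)$, at $\beta=0$. The
module $\HH_0(H)$ is holonomic, being a quotient of a finite sum of
$A$-hypergeometric systems. Since $\HH_0$ is right exact, $\mu$ does not
increase on passing to quotients, and $\mu(H)\le\mu(H')+\mu(H'')$ whenever
$H'\to H\to H''\to0$ is exact.

Let $\pp_i=(t^{\mathbf e_i},t^{\mathbf e_i+l_i\mathbf e_0})\subseteq R$,
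and put $R_S=R/\sum_{i\notin S}\pp_i=\CC[\NN A_S]$. If the generator of
$R_S$ is placed in degree $u\in\ZZ A_S$, then $\HH_0(R_S)$ is the external
product of $M_{A_S}(-u)$ with the polynomial ring in the remaining
variables $x_j$. So this shift of $R_S$ has $\mu=\mu_\tau(A_S,-u)$. By
\eqref{e:vols}, together with \eqref{e:SW} and Theorem~\ref{t:main}(a)
respectively,
\begin{align}
\mu(R_S)&\ge L&&\text{if }|S|=k,\label{e:big}\\
\mu_\tau(A_T,-u)&\le2^k(m+1)L/P&&\text{if }|T|=k-1,\ u\in\ZZ A_T.\label{e:small}
\end{align}

Let $H$ be the cokernel of the diagonal map $R\to\bigoplus_{|S|=k}R_S$.
The ideal $\prod_{i\in S}\pp_i$ maps to zero in every summand other than
$R_S$. So $H$ is a quotient of
\[
\bigoplus_{|S|=k}R_S\Big/\Bigl(\prod_{i\in S}\pp_i\Bigr)R_S.
\]
For $S=\{i_1,\dots,i_k\}$, the corresponding summand has a filtration with
factors
\[
\pp_{i_1}\cdots\pp_{i_{s-1}}R_S\big/\pp_{i_1}\cdots\pp_{i_s}R_S
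\qquad(1\le s\le k).
\]
The $s$th factor is a module over $R_T$, where $T=S\setminus\{i_s\}$. It
has $2^{s-1}$ homogeneous generators, all with degrees in $\ZZ A_T$. By
\eqref{e:small},
\[
\mu(H)\le\binom mk\,4^k(m+1)L/P.
\]
Now use $\mu(R)\ge\sum_{|S|=k}\mu(R_S)-\mu(H)$, inequality \eqref{e:big},
and $\binom mk=W_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(c)}]
Take $m=d-1$ and let $P\to\infty$ in Proposition~\ref{p:lower}. The case
$\tau=\varnothing$ shows that the constant in (b) is optimal.

For (a) with $r(\tau)=r$ and $1\le r<d$, take $m=d-r$. Form the direct sum
of $A$ with an identity matrix of size $r-1$, and let $\tau$ consist of
$\rho$ and the new columns. Then $r(\tau)=r$ and $\vol_\tau=L$. The new
system at $\beta=0$ is the external product of $M_A(0)$ with $r-1$ copies
of the one-variable module defined by $x\del$. Each copy has multiplicity
$1$ along $\{x=0\}$. So the multiplicity along $X_\tau$ is
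$\mu_\rho(A,0)$, and Proposition~\ref{p:lower} applies. For $r=d$ the
constant is $1$, which is optimal by \eqref{e:SW}.
\end{proof}

\section{Homogeneous matrices}

\begin{proof}[Proof of Theorem~\ref{t:hom}]
Let $A$ be homogeneous. Then $\Phi$ contains a single facet
$\eta=\conv(A)$. Let $v$ be its number of vertices. In Lemma~\ref{l:tri}
for $\tau=\varnothing$, choose the last perturbation so that the
triangulation uses only vertices of $\eta$.

If $b\in B$ has $|Z(b)|=d-1$, then $b\in\gamma+(0,1]a_j$ for some vertex
$a_j$. The form $\ell_\eta$ is integral on $\ZZ A=\ZZ^d$ and takes the
value $1$ on $a_j$. So this half-open segment contains at most one lattice
point. Hence at most $v$ elements of $B$ have $|Z(b)|=d-1$, and at most
one has $|Z(b)|=d$. By Proposition~\ref{p:count} and \eqref{e:sperner},
\[
\rank M_A(\beta)\le W_{d-2}\vol(A)+W_{d-1}v+W_d.
\]
By Andrews' theorem \cite{And}, a lattice polytope of dimension $e\ge2$
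and normalized volume $\omega$ has $O_e(\omega^{(e-1)/(e+1)})$ vertices.
With $e=d-1$ this gives $v=O_d(\vol(A)^{1-2/d})$, which proves the upper
bound.

For the examples, take $m=d-2$ in Section~\ref{s:opt}. Replace each $A_S$
by the homogeneous matrix $\hat A_S$ with columns $(1,0)$ and $(1,a)$,
where $a$ runs over the columns of $A_S$. It has rank $|S|+2$ and the same
normalized volume as $A_S$. The proof of Proposition~\ref{p:lower} for
$\tau=\varnothing$ applies to these matrices, with $\pp_i$ again generated
by the two columns with index $i$. In particular, \eqref{e:small} still
holds because $W_{k+1}\le2^k$. As $P\to\infty$, the volume of
$\hat A_{[m]}$ tends to infinity, and the ratio of rank to volume at
$\beta=0$ has lower limit at least $W_{d-2}$. By the upper bound, the
ratio converges to $W_{d-2}$.
\end{proof}

\end{document}
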